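\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ss}{S^{\sharp}}

\title{Tight Query-Sample Tradeoffs and Sharp Thresholds\\ for Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who has both value samples and binary pricing queries wants a price that earns a $(1-\eps)$ fraction of the optimal single-buyer revenue with probability $1-\delta$. Jin, Tang, Wang, and Zhang determined the tradeoff between the two budgets for monotone-hazard-rate (MHR), regular, and quasi-MHR distributions, and left a gap for quasi-regular distributions. We close this gap. More generally, we determine the tradeoff for $\lambda$-regular and $\lambda$-quasi-regular distributions for every $\lambda\in[0,1]$, up to constants that do not depend on $\lambda$.

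We also show that the lower bounds persist up to any fixed fraction below one of the \emph{exact} sample complexity. This holds for every $\delta\le1/4$ in the quasi-regular families, and for small $\delta$ in the regular families. The second statement rests on finding the leading constant of the sample complexity, which for MHR distributions is $(1+o(1))\frac{3\sqrt6\,e}{16}\eps^{-3/2}\log\frac1\delta$ as $\eps,\delta\to0$.
\end{abstract}

\section{Introduction}

How much must a seller observe before she can price almost optimally? In \textsc{Single-Buyer Revenue Maximization} \cite{M81}, the buyer's value $v$ has an unknown distribution $F$ on $[0,\infty)$. A price $p$ sells with probability $Q(p)=\Pr[v\ge p]$ and earns $R(p)=pQ(p)$. Write $r^*=\sup_pR(p)$, and call $p$ \emph{good} if $R(p)\ge(1-\eps)r^*$. An algorithm is \emph{$(\eps,\delta)$-PAC} for a family if, for every member, it outputs a good price with probability at least $1-\delta$. It may adaptively mix two kinds of observations, each made on a fresh buyer:
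\begin{itemize}
\item \textbf{Value samples}, which reveal $v$.
\item \textbf{Pricing queries}, which reveal whether $v\ge p$ for a chosen price $p$.
\end{itemize}
Let $T^*(S)$ be the least $T$ for which some $(\eps,\delta)$-PAC algorithm always uses at most $S$ samples and $T$ queries. The \emph{sample complexity} $S^*$ is the least $S$ with $T^*(S)=0$.

Jin, Tang, Wang, and Zhang \cite{JTWZ26} introduced this tradeoff and showed that $T^*(0)=\infty$. They studied the MHR, regular, quasi-MHR, and quasi-regular families. These are the cases $\lambda\in\{0,1\}$ of the $\lambda$-regular and $\lambda$-quasi-regular families, defined in Section~\ref{sec:prelim}. Their work leaves three things open. For quasi-regular distributions, their bounds on $T^*(S)$ match only when $S$ is polynomially smaller than $S^*$. Their theorems do not cover $0<\lambda<1$.\footnote{They define both families for all $\lambda$. A suppressed draft abstract in their source file mentions results for general $\lambda$, but the paper states and proves none.} Finally, all their lower bounds need $S\le cS^*$ for a small constant $c$, so they do not exclude that $S^*/2$ samples remove most of the query cost.

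\begin{quote}
\textbf{The tradeoff over its whole range.} \emph{What is $T^*(S)$ for every $\lambda\in[0,1]$, and for sample budgets approaching $S^*$?}
\end{quote}

\subsection{PAC Learnability for Every $\lambda$}

Throughout, $0<\eps,\delta\le1/4$, and
\[
L\triangleq\log\frac1\delta,\qquad
\gamma\triangleq\max\{1-\lambda,\eps\},\qquad
\Phi(S)\triangleq\log\Bigl(1+\frac{1}{\gamma^2(1+\eps S/L)}\Bigr).
\]
All constants, including $\eps_0$ and those hidden in $O,\Omega,\Theta$, are absolute.

\paragraph{Query-sample tradeoffs.}
One formula covers all the $\lambda$-quasi-regular families.

\begin{theorem}[$\lambda$-Quasi-Regular Distributions]\label{thm:main-q}
For every $\lambda\in[0,1]$ and $\eps\le\eps_0$, we have $S^*=\Theta(L/(\gamma\eps^2))$. For every $1\le S<S^*$,
\[
\Omega\Bigl(\Bigl(1-\frac S{S^*}\Bigr)\frac{L\,\Phi(S)}{\eps^3}\Bigr)\le T^*(S)\le O\Bigl(\frac{L\,\Phi(S)}{\eps^3}\Bigr).
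\]
\end{theorem}

At $\lambda=0$ this recovers the quasi-MHR tradeoff of \cite{JTWZ26}. At $\lambda=1$ it closes their gap: for $1\le S\le0.99S^*$,
\[
T^*(S)=\Theta\Bigl(\frac L{\eps^3}\log\Bigl(1+\min\Bigl\{\frac1{\eps^2},\frac{S^*}S\Bigr\}\Bigr)\Bigr).
\]
For example, $S^*/\log(1/\eps)$ samples call for $\Theta(\eps^{-3}L\log\log(1/\eps))$ queries. When $\eps\ll1-\lambda\ll1$, the curve has three phases. It is flat up to $S\approx L/\eps$, decreases logarithmically up to $S\approx L/(\gamma^2\eps)$, and then decreases like $1/S$.

The $\lambda$-regular families have a threshold instead.

\begin{theorem}[$\lambda$-Regular Distributions]\label{thm:main-r}
There are constants $c,C>0$ such that, for every $\lambda\in[0,1]$ and $\eps\le\eps_0$:
\begin{enumerate}
\item[(a)] $S^*=\Theta(L/(\gamma\eps)^{3/2})$.
\item[(b)] $T^*(S)=O(L/(\gamma\eps^2))$ for all $S\ge1$, and $T^*(S)=\Omega(L/(\gamma\eps^2))$ for all $S\le cS^*$.
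\item[(c)] If $\eta\in(0,1)$ and $L\ge C/\eta^2$, then $T^*(S)=\Omega(\eta^5L/(\gamma\eps^2))$ for all $S\le(1-\eta)S^*$.
\end{enumerate}
\end{theorem}

Thus, for small $\delta$, a learner with $99\%$ of the required samples needs the same order of queries as a learner with one sample.

\paragraph{Sample complexity alone.}
Part (c) requires knowing $S^*$ to within a factor $1+o(1)$. Let $q_\lambda\triangleq(1-\lambda)^{1/\lambda}$, with $q_0\triangleq1/e$.

\begin{theorem}[The Leading Constant]\label{thm:main-c}
Let $\lambda<1$, and let $\delta$ and $\eps/(1-\lambda)$ be sufficiently small. For $\lambda$-regular distributions,
\[
S^*=\Bigl(1\pm O\bigl((\eps/\gamma)^{1/8}+L^{-1/2}\bigr)\Bigr)\Ss,
\qquad\text{where}\quad
\Ss\triangleq\frac{3\sqrt6}{16}\cdot\frac{L}{q_\lambda\,\gamma^{1/2}\,\eps^{3/2}}.
\]
\end{theorem}

The table compares these results with \cite{JTWZ26}.
\begin{center}\small
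\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\hline
& Previous & This paper\\\hline
Families & $\lambda\in\{0,1\}$ & all $\lambda\in[0,1]$, uniformly\\
Quasi-regular, $S=\eps^{o(1)}S^*$ & gap of $\log(1/\eps)$ & $\Theta(\eps^{-3}L\log(1+S^*/S))$\\
Range of the lower bounds & $S\le cS^*$ & $S\le(1-\eta)S^*$ (small $\delta$ if $\lambda$-regular)\\
MHR sample complexity & $\Theta(\eps^{-3/2}L)$ & $(1.248\ldots+o(1))\,\eps^{-3/2}L$\\\hline
\end{tabular}
\end{center}

We do not determine the rate at which $T^*(S)$ vanishes as $S/S^*\to1$. We also do not prove Theorem~\ref{thm:main-r}(c) for large constant $\delta$, such as $\delta=1/4$. There we have only part (b).

\subsection{Technical Overview}

\paragraph{Upper bounds.}
We work with the inverse price $x=\rho/p$, where $\rho\approx r^*$. Only $x\in[\Omega(\gamma),O(1)]$ matters, and a query at $x$ has variance $O(1/x)$. With $sL$ samples, we can find a nearly best price inside any fixed bin of width $\max\{\eps,s\eps^2x^2\}$ around $x$. Comparing the bin winners by queries costs about
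\[
\frac L{\eps^3}\int_{\gamma}^{2}\frac{dx}{x(1+s\eps x^2)},
\]
which is the origin of $\Phi$. The reciprocal grid and the use of bins come from \cite{JTWZ26}, who use bins of a single width for quasi-MHR distributions. We let the width depend on the scale. For regular distributions, inverse revenue is convex in $x$, so a convex search replaces the bins.

\paragraph{The leading constant.}
We bound the empirical error at all prices at once by a linear function of their quantile distance from the monopoly price. This bound has the exact Gaussian exponent. We call a distribution plausible if it satisfies the bound on the observed data. Curvature of the revenue forces the good intervals of any two plausible distributions to intersect, so all these intervals share a point. The principle that a hardest two-point problem can determine a minimax constant is familiar from optimal recovery \cite{D94}.

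\paragraph{Lower bounds.}
For quasi-regular families we extend the weighted tent construction of \cite{JTWZ26}, matching the tent widths to the bins above. At $\lambda=1$, retuning their own construction would also give the bound for $S\le cS^*$; the new part there is the algorithm. For regular families we move one jump of the hazard rate. A single such construction gives both the order of the bound and the leading constant.

\subsection{Further Related Works}

\paragraph{Sample complexity.}
Cole and Roughgarden \cite{CR14} introduced $\alpha$-strongly regular distributions, which are $\lambda$-regular with $\lambda=1-\alpha$. Huang, Mansour, and Roughgarden \cite{HMR18} proved a bound of $\tilde O(\eps^{-3/2})$ for each fixed $\alpha>0$, and nearly tight bounds for MHR and regular distributions; see also \cite{DRY15}. Our analysis uses their two main observations: revenue decays quadratically away from its maximum, and the errors at nearby prices are correlated. Feng and Jin \cite{FJ25} studied the quasi-regular and quasi-MHR families. We know of no earlier result giving the tight joint dependence on $\alpha$ and $\eps$, or a leading constant.

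\paragraph{Pricing queries.}
Paes Leme, Sivan, Teng, and Worah \cite{LSTW23} studied additive error, and Tang, Wang, and Zhang \cite{TWZ26} studied multiplicative error with a scale hint. Dai, Lin, and Slivkins \cite{DLS26} show that interval queries match samples up to logarithmic factors. Like \cite{JTWZ26} and this paper, they use the fact that little mass lies between two close near-optimal prices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability and Distribution}

For $q>0$, let $H_\lambda(q)\triangleq(q^{-\lambda}-1)/\lambda$, with $H_0(q)\triangleq-\log q$, and let $H_\lambda(0)\triangleq\infty$.

\begin{definition}[\cite{CR14,FJ25,JTWZ26}]
A distribution is \emph{$\lambda$-regular} if $H_\lambda(Q(p))$ is convex in $p$. It is \emph{$\lambda$-quasi-regular} if $H_\lambda(Q(p))/p$ is nondecreasing on $(0,\infty)$.
\end{definition}

The case $\lambda=0$ gives MHR and quasi-MHR, and $\lambda=1$ gives regular and quasi-regular. Since $H_\lambda(Q(0))=0$, the first condition implies the second. For $\lambda\le\lambda'$, the function $H_{\lambda'}$ is a convex increasing function of $H_\lambda$ that fixes zero, so both families grow with $\lambda$. We assume $0<r^*<\infty$. Note that $R$ is upper semicontinuous.

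We will use the elementary bounds $(1-\lambda)/e\le q_\lambda\le\min\{1-\lambda,1/e\}$. We will also use the function
\begin{equation}\label{eq:phi}
\varphi(q)\triangleq1-q^\lambda H_\lambda(q),\qquad\text{which satisfies}\quad \varphi(q_\lambda)=0,\quad \varphi'(q)=q^{\lambda-1}\ge1\ \text{ on }(0,1].
\end{equation}

\subsection{Single-Buyer Revenue Maximization}

A sample can simulate a query. Therefore
\begin{equation}\label{eq:simulate}
T^*(S)\ge S^*-S.
\end{equation}
We import two tools. The first is based on noisy binary search \cite{GP24}, and the second on Median Elimination \cite{EMM06}. Their budgets hold on every execution.

\begin{lemma}[{\cite[Section 3.2]{JTWZ26}}]\label{lem:scale}
For a quasi-regular distribution and $\alpha\in(0,1/4]$, one sample and $O(\log(1/\alpha))$ queries yield $\rho\in[r^*,1.1r^*]$ with probability at least $1-\alpha$.
\end{lemma}

\begin{lemma}[{\cite[Section 3.2]{JTWZ26}}]\label{lem:arms}
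Let $N$ arms have rewards in $[0,b]$, where $b\ge1/2$, and means at most $2$. For $t,\alpha\in(0,1/4]$, $O(Nbt^{-2}\log(1/\alpha))$ pulls find an arm whose mean is within $t$ of the best, with probability at least $1-\alpha$.
\end{lemma}

Given $\rho\in[r^*,1.1r^*]$, we identify the price $\rho/x$ with the point $x>0$, and write
\[
u(x)\triangleq R(\rho/x)/\rho,\qquad u^*\triangleq\sup u=r^*/\rho\in[10/11,1].
\]
The sale indicator at $x$, divided by $x$, has mean $u(x)$, and its range and variance are at most $1/x$. By Bernstein's inequality, for $x=O(1)$ and $t\le1$, we can estimate $u(x)$ to within $t$ with failure probability $\alpha$ using $O(\log(2/\alpha)/(xt^2))$ queries.

\begin{lemma}[Structure]\label{lem:structure}
Let $F$ be $\lambda$-quasi-regular.
\begin{enumerate}
\item[(a)] If $\lambda<1$, then $R$ has a maximizer, and every maximizer $p^*$ satisfies $Q(p^*)\ge q_\lambda$.
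\item[(b)] For $x\le y$, we have $1/u(y)\le1/u(x)+y-x$ and $u(y)\ge u(x)-(y-x)$.
\item[(c)] Some $x^\circ\in[\gamma/16,2]$ satisfies $u(x^\circ)\ge u^*-\eps/8$. If $\eps\le1-\lambda$, we may take $x^\circ=\rho/p^*$.
\item[(d)] If $F$ is regular, then $1/u$ is convex. Hence $R$ is unimodal, and the good prices form a closed interval.
\end{enumerate}
\end{lemma}

Part (a) is the known monopoly-quantile bound \cite{CR14,FJ25}, and (b) is from \cite{JTWZ26}.

\begin{proof}
(a) Suppose $q=Q(p)\in(0,q_\lambda)$, and put $p'=pH_\lambda(q_\lambda)/H_\lambda(q)<p$. The definition gives $Q(p')\ge q_\lambda$. By \eqref{eq:phi}, $(qH_\lambda(q))'=-q^{-\lambda}\varphi(q)$ is positive below $q_\lambda$. Thus $R(p')\ge p'q_\lambda>pq$. So it suffices to maximize $R$ on the compact set $\{Q\ge q_\lambda\}$.

(b) With $p=\rho/x$, we have $1/u(x)-x=\rho H_1(Q(p))/p$, which is nonincreasing in $x$. This is the first inequality. The second follows from it because $u\le1$.

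(c) If $\eps\le1-\lambda$, then $\rho/p^*=Q(p^*)/u^*\in[\gamma/e,1.1]$. Otherwise $\gamma=\eps$. Choose $x$ with $u(x)\ge u^*-\eps/16$. Then $x\le2$, because $u(x)\le1/x$. Take $x^\circ=\max\{x,\eps/16\}$ and apply (b).

(d) The function $1/u(x)=x/Q(\rho/x)$ is a perspective of the convex function $1/Q$.
\end{proof}

Our algorithms use samples in \emph{Poisson batches}. A batch of size $n$ consists of $M\sim\mathrm{Poisson}(n)$ samples $v_1,\dots,v_M$, and defines
\[
\hat Q(p)\triangleq\tfrac1n\bigl|\{i:v_i\ge p\}\bigr|,\qquad \hat R(p)\triangleq p\hat Q(p),\qquad E(p)\triangleq\hat Q(p)-Q(p).
\]
To respect a fixed budget, the algorithm gives up if $M>(1+\xi)n$. For $\xi\in(0,1]$, this has probability at most $e^{-\xi^2n/3}$. We take $\xi=1$ unless stated otherwise. The next lemma is proved in Appendix~\ref{app:line}.

\begin{lemma}[Line Crossing]\label{lem:line}
Fix an anchor $p_0\in[0,\infty]$, where $Q(\infty)=E(\infty)=0$, and fix $\theta\in(0,1]$ and $\ell>0$. With probability at least $1-4e^{-\ell}$, every price $p$ satisfies
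\begin{equation}\label{eq:line}
|E(p)-E(p_0)|\le\frac{\theta(1+\theta)}2\,|Q(p)-Q(p_0)|+\frac\ell{n\theta}.
\end{equation}
\end{lemma}

To compare two prices, we use the following identity and inequality:
\begin{align}
\hat R(p)-\hat R(p_0)&=R(p)-R(p_0)+p\bigl(E(p)-E(p_0)\bigr)+(p-p_0)E(p_0),\label{eq:identity}\\
p\,|Q(p)-Q(p_0)|&\le|R(p)-R(p_0)|+|p-p_0|\,Q(p_0).\label{eq:mass}
\end{align}

\begin{lemma}[Local Comparison]\label{lem:compare}
Let $\theta\le1/2$ and $0<p_0<\infty$. Suppose that \eqref{eq:line} holds for both anchors $p_0$ and $\infty$. Then every $p$ with $\hat R(p)\ge\hat R(p_0)$ satisfies
\[
R(p_0)-R(p)\le4\theta R(p_0)\Bigl|\frac p{p_0}-1\Bigr|+\frac{4\ell\max\{p,p_0\}}{n\theta}.
\]
\end{lemma}

\begin{proof}
Assume $D=R(p_0)-R(p)>0$. Substituting \eqref{eq:line} and \eqref{eq:mass} into \eqref{eq:identity} gives
\[
0\le-(1-\theta)D+2\theta|p-p_0|Q(p_0)+(p+|p-p_0|)\frac{\ell}{n\theta}.
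\]
Now rearrange, using $1-\theta\ge1/2$.
\end{proof}

\subsection{Information Theory}

\begin{lemma}[{\cite[Section 3.4]{JTWZ26}}]\label{lem:info}
Let each of finitely many distributions $F^{(i)}$ have the same sale probabilities as a base distribution $F^{(0)}$ outside a price interval $P^{(i)}$. Suppose that the divergence $\KL(F^{(0)},F^{(i)})$ is at most $d_i$ for a sample, and at most $b_i$ for a query in $P^{(i)}$. Consider an algorithm that draws $S$ samples and makes $T^{(i)}$ queries in $P^{(i)}$. Let $\mathcal E^{(i)}$ be an output event of probability at least $1-\delta$ under $F^{(i)}$. If positive weights $\pi_i$ with sum $W$ satisfy $\sum_i\pi_i\Pr_{F^{(0)}}[\mathcal E^{(i)}]\le W/2$, then
\[
\sum\nolimits_i\pi_i\bigl(d_i\,\E_{F^{(0)}}[S]+b_i\,\E_{F^{(0)}}[T^{(i)}]\bigr)\ge WL/16.
\]
\end{lemma}

\section{$\lambda$-Quasi-Regular Distributions}

\subsection{Overview of the Section}

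We prove an upper bound for every sample budget, then the sample-only upper bound, and then the lower bound. Together they give Theorem~\ref{thm:main-q}. Write $s\triangleq S/L$. The function $\Phi$ enters both sides through
\begin{equation}\label{eq:integral}
\int_a^b\frac{dx}{x(1+\kappa x^2)}=\frac12\log\Bigl(1+\frac{b^2-a^2}{a^2(1+\kappa b^2)}\Bigr).
\end{equation}
We absorb constants using $\log(1+Ay)\le A\log(1+y)$ for $A\ge1$ and $y\ge0$.

\subsection{Query-Sample Tradeoff Upper Bound}

\begin{theorem}\label{thm:q-upper}
For every $S\ge1$, there is an $(\eps,\delta)$-PAC algorithm for $\lambda$-quasi-regular distributions that first draws $S$ samples and then makes $O\bigl(L\Phi(S)/\eps^3+L/(\gamma\eps^2)\bigr)$ queries.
\end{theorem}

The algorithm has four steps.
\begin{enumerate}
\item \textbf{Estimate the scale.} Obtain $\rho$ from Lemma~\ref{lem:scale} with $\alpha=\delta/4$, using the first sample.
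\item \textbf{Choose one candidate per bin.} Let $a_j=2^j\gamma/16$ for those $j\ge0$ with $a_j<2$. The \emph{blocks} $[a_j,2a_j]$ cover $[\gamma/16,2]$. Cut block $j$ into $\lceil a_j/w_j\rceil$ equal closed bins, where
\[
w_j\triangleq\min\bigl\{a_j,\ \max\{\eps/8,\ 2^{-16}s\eps^2a_j^2\}\bigr\}.
\]
If $w_j\le\eps/8$, the candidate of a bin is its right endpoint. Otherwise it maximizes $\hat R$ over the bin. Here $\hat R$ comes from one Poisson batch of size $n=S/4$, taken from the unused samples and shared by all bins.
\item \textbf{Choose one winner per block.} Apply Lemma~\ref{lem:arms} to the candidates in each block, with $b=1/a_j$, $t=\eps/8$, and $\alpha=\delta/4$.
\item \textbf{Compare the winners.} Estimate $u$ at the winner of block $j$ to within $\eps/8$, with failure probability $\delta/2^{j+3}$. Return the winner with the largest estimate.
\end{enumerate}

\begin{lemma}\label{lem:bin}
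Condition on a successful Step 1, and fix a bin containing $x^\circ$. With probability at least $1-\delta/4$, its candidate $x$ satisfies $u(x)\ge u(x^\circ)-\eps/8$.
\end{lemma}

\begin{proof}
Let the bin lie in block $j$. If $w_j\le\eps/8$, apply Lemma~\ref{lem:structure}(b). Otherwise, $\eps/8<w_j\le2^{-16}s\eps^2a_j^2$. Set $\ell=\log(64/\delta)\le4L$ and $\theta=\eps a_j/(64w_j)\le1/4$. With probability at least $1-\delta/8$, Lemma~\ref{lem:compare} applies with $p_0=\rho/x^\circ$ and gives
\[
u(x^\circ)-u(x)\le\frac{4\theta w_j}{a_j}+\frac{4\ell}{a_jn\theta}
=\frac\eps{16}+\frac{256\,\ell w_j}{a_j^2n\eps}\le\frac\eps8.
\]
Whenever some block uses the batch, we have $s>2^{11}/\eps$. So the cap $2n$ is at most $S-1$, and it is exceeded with probability at most $e^{-n/3}\le\delta/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q-upper}]
Steps 2 and 3 need to succeed only in the bin and the block containing $x^\circ$. Each of the four steps therefore fails with probability at most $\delta/4$. When all succeed, the output is within $\eps/8+\eps/8+\eps/8+\eps/4$ of $u^*$. It is good because $u^*\ge10/11$.

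Step 4 costs $\sum_jO((L+j)/(a_j\eps^2))=O(L/(\gamma\eps^2))$ queries, which also absorbs Step 1. Block $j$ has at most $2a_j/w_j$ candidates, so Step 3 costs $O(L\eps^{-2}\sum_j1/w_j)$ queries. We have
\[
\sum_j\frac1{w_j}\le\sum_j\frac1{a_j}+O\Bigl(\frac1\eps\Bigr)\sum_j\frac1{1+s\eps a_j^2}
\le O\Bigl(\frac1\gamma\Bigr)+O\Bigl(\frac1\eps\Bigr)\int_{\gamma/32}^2\frac{dx}{x(1+s\eps x^2)},
\]
where term $j$ is compared with the integral over $[a_j/2,a_j]$. By \eqref{eq:integral}, the last integral is $O(\Phi(S))$.
\end{proof}

\subsection{Sample Complexity Upper Bound}

This bound also follows from the multiplicative DKW inequality of \cite{JTWZ26}. We give the argument because we reuse it below.

\begin{theorem}\label{thm:q-sample}
For $\lambda$-quasi-regular distributions, $S^*=O(L/(\gamma\eps^2))$.
\end{theorem}

\begin{proof}
Obtain $\rho$ with failure probability $\delta/4$, simulating the queries by $O(L)$ samples. Draw a fresh Poisson batch, and maximize $\hat u(x)\triangleq\hat R(\rho/x)/\rho$ over $[\gamma/16,2]$. On the event \eqref{eq:line} with anchor $\infty$,
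\begin{equation}\label{eq:uniform}
|\hat u(x)-u(x)|\le\theta+\frac{16\ell}{\gamma n\theta}\qquad\text{for all }x\ge\gamma/16.
\end{equation}
Take $\ell=\log(32/\delta)$, $\theta=\eps/16$, and $n=2^{12}\ell/(\gamma\eps^2)$. The right side is then $\eps/8$, so the output is within $3\eps/8$ of $u^*$. The failure probabilities sum to at most $\delta/4+\delta/8+e^{-n/3}\le\delta$.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:q-lower}
Let $\eps\le1/256$ and $S\le2^{-21}L/(\gamma\eps^2)$. Any $(\eps,\delta)$-PAC algorithm for $\lambda$-quasi-regular distributions that draws at most $S$ samples makes $\Omega(L\Phi(S)/\eps^3)$ queries in expectation on some such distribution.
\end{theorem}

We first construct the distributions, using the coordinate $x=1/p$. Let $x_0=\min\{128\gamma,1/2\}$, so that $x_0\ge128\eps$ and $q_\lambda\le3x_0/4$. For those $j\ge0$ with $a_j\triangleq(3/2)^jx_0\le1/2$, put
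\[
w_j\triangleq16\eps\,(1+100s\eps a_j^2),\qquad n_j\triangleq\lfloor a_j/(2w_j)\rfloor.
\]
Place $n_j$ disjoint open intervals of length $w_j$ in $[a_j,3a_j/2]$. The bound on $S$ gives $w_0\le x_0/4$, so $n_0\ge2$.

Each distribution has sale probability $Q(1/x)=xu(x)$ for $x\in[x_0,1]$. This probability is zero for $x<x_0$ and one for $x>1$. The base distribution $F^{(0)}$ has $u\equiv1$. For an interval $I$ of length $w_j$, the distribution $F^{(I)}$ has
\[
u(x)=1+\frac{4\eps}{w_j}\,\mathrm{dist}(x,\mathbb R\setminus I).
\]
Since $|u'|\le1/4$, the function $xu(x)$ is increasing, and on $I$ it is at most $\frac34(1+2\eps)\le\frac45$. So these are valid distributions. The optimal revenue of $F^{(I)}$ is $1+2\eps$, and $(1-\eps)(1+2\eps)>1$. Hence every good price $p$ for $F^{(I)}$ has $1/p\in I$.

\begin{lemma}[Membership]
All these distributions are $\lambda$-quasi-regular.
\end{lemma}

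\begin{proof}
We need $xH_\lambda(q)$ to be nonincreasing on $[x_0,1]$, where $q=xu(x)\ge x$. Its derivative is $-q^{-\lambda}(\varphi(q)+xu'/u)$. By \eqref{eq:phi}, $\varphi(q)\ge x-q_\lambda\ge x/4\ge|xu'/u|$.
\end{proof}

\begin{lemma}[KL Divergence of Samples and Queries]\label{lem:q-kl}
Let $I$ lie in block $j$. The divergence between $F^{(0)}$ and $F^{(I)}$ is at most $49\eps^2a_j^2/w_j$ for a sample, and at most $30\eps^2a_j$ for a query.
\end{lemma}

\begin{proof}
The two laws of $1/v$ agree outside $I$. On $I$ their densities are $1$ and $1+z$, where $z=u-1+xu'$ integrates to zero. We have $|z|\le1/2$. Since $w_j\le a_j/2$, we also have $|z|\le2\eps+6\eps a_j/w_j\le7\eps a_j/w_j$. The sample divergence is therefore $\int_I(z-\log(1+z))\le\int_Iz^2\le49\eps^2a_j^2/w_j$.

For a query at $x\in I$, put $q=xu(x)\in[x,4/5]$. The divergence is at most $(q-x)^2/(q(1-q))\le20\eps^2x\le30\eps^2a_j$.
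\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q-lower}]
Apply Lemma~\ref{lem:info}, giving weight $1/a_j$ to each interval in block $j$. Let $\mathcal E^{(I)}$ be the event that the inverse output price lies in $I$. These events are disjoint, and $W=\sum_jn_j/a_j\ge2/x_0$ is at least twice the largest weight. So the hypothesis of the lemma holds.

By Lemma~\ref{lem:q-kl} and the choice of $w_j$, each sample term is at most $49L/1600\le L/32$. Each query lies in at most one interval. Hence the total number $T$ of queries satisfies $30\eps^2\,\E_{F^{(0)}}[T]\ge WL/32$.

It remains to bound $W$. Removing the floors gives $W\ge\frac12\sum_j1/w_j-3/x_0$. Since also $W\ge2/x_0$, we get $W\ge\frac15\sum_j1/w_j$. The last block ends at a point $b\in(1/2,3/4]$ with $b\ge3x_0/2$, so $b^2-x_0^2\ge5/36$. By \eqref{eq:integral} and $x_0\le128\gamma$,
\[
\sum_j\frac1{w_j}\ge\frac1{16\eps}\int_{x_0}^b\frac{dx}{x(1+100s\eps x^2)}=\Omega\Bigl(\frac{\Phi(S)}\eps\Bigr).\qedhere
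\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-q}]
Theorems~\ref{thm:q-sample} and~\ref{thm:q-lower} give $S^*=\Theta(L/(\gamma\eps^2))$. For $S<S^*$, it follows that $\Phi(S)\ge\log(1+\Omega(\eps/\gamma))=\Omega(\eps/\gamma)$. The first term in Theorem~\ref{thm:q-upper} thus absorbs the second.

For $S\le2^{-21}L/(\gamma\eps^2)$, the lower bound is Theorem~\ref{thm:q-lower}. For larger $S$, we have $\Phi(S)\le L/(\gamma^2\eps S)=O(\eps/\gamma)$. Then $L\Phi(S)/\eps^3=O(S^*)$, and \eqref{eq:simulate} gives the bound.
\end{proof}

\section{$\lambda$-Regular Distributions}

\subsection{Overview of the Section}

We first prove the two upper bounds up to constant factors. We then sharpen the sample bound to $(1+o(1))\Ss$. Finally, one construction gives all the lower bounds needed for Theorems~\ref{thm:main-r} and~\ref{thm:main-c}.

\subsection{Query Complexity Upper Bound with a Single Sample}

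\begin{theorem}\label{thm:r-query}
For $\lambda$-regular distributions, $T^*(1)=O(L/(\gamma\eps^2))$.
\end{theorem}

We use the following lemma, proved in Appendix~\ref{app:convex}.

\begin{lemma}[Noisy Convex Minimization]\label{lem:convex}
Let $g:[a,b]\to[1,5]$ be convex. Suppose that, for all $t\in(0,8]$ and $\alpha\le1/2$, any value of $g$ can be estimated to within $t$, with failure probability $\alpha$, using $O(Vt^{-2}\log(1/\alpha))$ fresh queries. For $\zeta\in(0,1]$, $O(V\zeta^{-2}L)$ queries then find $x$ with $g(x)\le\inf g+\zeta$, with probability at least $1-\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:r-query}]
Obtain $\rho$ with failure probability $\delta/4$. Take the grid in $[\gamma/16,3)$ that starts at $\gamma/16$ and has step $\eps/16$. By Lemma~\ref{lem:structure}(b,c), some grid point $x'$ satisfies $u(x')\ge u^*-3\eps/16>0.7$.

Estimate $u$ to within $0.1$ at all grid points, with total failure probability $\delta/4$. This costs $O((\gamma\eps)^{-1}\log(1/(\eps\delta)))=O(L/(\gamma\eps^2))$ queries. Let $a$ be the first grid point whose estimate is at least $0.6$. Then $a\le x'$ and $u(a)\ge1/2$. By Lemma~\ref{lem:structure}(b,d), the function $g=1/u$ is convex on $[a,3]$ with values in $[1,5]$.

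To estimate $g$ to within $t$, estimate $u$ to within $t/25$, clip the result to $[1/5,1]$, and invert it. Thus Lemma~\ref{lem:convex} applies with $V=1/\gamma$. Run it with $\zeta=\eps/2$ and failure probability $\delta/2$. Since $u\le1$, its output satisfies $u(x)\ge u(x')-\eps/2\ge u^*-11\eps/16$, and is therefore good.
\end{proof}

\subsection{Sample Complexity Upper Bound}

\begin{theorem}\label{thm:r-sample}
For $\lambda$-regular distributions, $S^*=O(L/(\gamma\eps)^{3/2})$.
\end{theorem}

If $1-\lambda<\eps$, this is Theorem~\ref{thm:q-sample}. For the rest of this subsection, assume $\gamma=1-\lambda\ge\eps$. Fix a monopoly price $p^*$, and for $t>0$ define
\[
\Delta(t)\triangleq1-R(tp^*)/r^*,\qquad\psi(t)\triangleq t^\lambda H_\lambda(1-\Delta(t)).
\]
Because $H_0\le H_\lambda\le H_1$ on $[0,1]$, we have
\begin{equation}\label{eq:psi}
t^\lambda\Delta\le\psi\le t^\lambda\Delta/(1-\Delta).
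\end{equation}

\begin{lemma}[Curvature]\label{lem:curv}
For $\bar t\ge1$, $t\in(0,\bar t\,]$, and $\tau\in(0,1)$,
\begin{equation}\label{eq:three}
\psi(t)\ge\frac{\psi(1+\tau(t-1))}\tau+\frac{\gamma}{2\bar t^{\,2}}(1-\tau)(t-1)^2.
\end{equation}
Moreover, $\Delta(t)\ge\frac\gamma{32}\min\{(t-1)^2,1\}$ for all $t>0$. In particular, $p^*$ is unique.
\end{lemma}

\begin{proof}
A direct substitution shows that
\[
\psi(t)=H_\lambda\bigl(Q(tp^*)/Q(p^*)\bigr)-H_\lambda(1/t).
\]
The first term is an increasing affine function of $H_\lambda(Q(tp^*))$, so it is convex. The function $-H_\lambda(1/t)$ has second derivative $\gamma t^{\lambda-2}\ge\gamma/\bar t^{\,2}$ on $(0,\bar t\,]$. Hence $\psi(t)-\gamma(t-1)^2/(2\bar t^{\,2})$ is convex there and vanishes at $1$. This is \eqref{eq:three}.

Taking $\bar t=2$ and $\tau\to0$ gives $\psi(t)\ge\gamma(t-1)^2/8$ for $t\le2$. For such $t$, either $\Delta>1/2$, or $\psi\le4\Delta$ by \eqref{eq:psi}. Both cases give the claim. Unimodality extends it to $t>2$.
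\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r-sample}]
Run the algorithm of Theorem~\ref{thm:q-sample} with $\ell=\log(32/\delta)$, $\theta=\sqrt{\gamma\eps}/200$, and $n$ defined by $16\ell/(\gamma n\theta)=\eps/200$. Thus $n=O(L/(\gamma\eps)^{3/2})$. With probability at least $1-\delta$, the scale estimate succeeds, the cap is respected, and \eqref{eq:line} holds for the anchors $p^*$ and $\infty$.

The search interval contains $\rho/p^*$. Let $tp^*$ be the output, and write $\Delta=\Delta(t)$. The right side of \eqref{eq:uniform} is at most $\gamma/100$, so $\Delta\le1.1\gamma/50<\gamma/32$. Lemma~\ref{lem:curv} now gives $(t-1)^2\le32\Delta/\gamma$. By Lemma~\ref{lem:compare},
\[
\Delta\le4\theta|t-1|+\frac{4.4\,\eps}{200}\le0.12\sqrt{\eps\Delta}+0.03\,\eps.
\]
This forces $\Delta\le\eps$.
\end{proof}

We now sharpen the constant.

\begin{theorem}\label{thm:r-sharp}
Let $\gamma=1-\lambda>0$, and suppose that $\xi\triangleq(\eps/\gamma)^{1/8}$ is sufficiently small. For $\lambda$-regular distributions, $S^*\le(1+O(\xi+1/L))\Ss$.
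\end{theorem}

Let $A$ be a large absolute constant, chosen below, and assume $A\xi\le1$. No $O(\cdot)$ in the proof of Lemma~\ref{lem:meet} depends on $A$. Set
\[
\ell\triangleq\log\frac{12}\delta,\qquad
\theta\triangleq\sqrt{\frac{8\gamma\eps}3},\qquad
B\triangleq\frac{4\eps/3}{1+A\xi},\qquad
n\triangleq\frac{\ell}{\theta Bq_\lambda}=(1+A\xi)\frac\ell L\,\Ss.
\]
Note that $\theta=O(\xi^4)$ and $B=O(\xi^4\theta)$. The algorithm has three steps.
\begin{enumerate}
\item \textbf{Find a pilot price.} Run Theorem~\ref{thm:r-sample} with accuracy $\eps/\xi$ and failure probability $\delta/4$, obtaining $\tilde p$.
\item \textbf{List the plausible distributions.} Draw a Poisson batch of size $n$, capped at $(1+\xi)n$. Consider a $\lambda$-regular distribution with sale probabilities $Q'$ and monopoly price $p'>0$, and put $E'=\hat Q-Q'$. Call it \emph{plausible} if $|\tilde p/p'-1|\le\xi$, $|E'(p')|\le2\xi\theta Q'(p')$, and
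\[
|E'(p)-E'(p')|\le\tfrac{\theta(1+\theta)}2|Q'(p)-Q'(p')|+Bq_\lambda\qquad\text{for all }p.
\]
\item \textbf{Return a common good price.} Output the supremum of the left endpoints of the good intervals of all plausible distributions, or an arbitrary price if there are none.\footnote{This is the supremum of a Borel function over a Borel family, so it is universally measurable. We make no claim about running time.}
\end{enumerate}

\begin{lemma}\label{lem:meet}
For a suitable absolute constant $A$, the good intervals of any two plausible distributions intersect.
\end{lemma}

\begin{proof}
Let $F_0,F_1$ be plausible, with monopoly prices $p_0\le p_1$ and optimal revenues $r_0,r_1$. Put $D=p_1/p_0-1$, which is $O(\xi)$ by the pilot condition. Let $\Delta_0$ be the relative revenue loss of $p_1$ under $F_0$, and let $\Delta_1$ be that of $p_0$ under $F_1$.

\emph{The data bound the two losses from above.} Apply \eqref{eq:identity} and \eqref{eq:mass} to $F_i$ with anchor $p_i$. Plausibility and the bound $p_iq_\lambda\le r_i$ from Lemma~\ref{lem:structure}(a) give
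\begin{equation}\label{eq:oneside}
\frac{\hat R(p_{1-i})-\hat R(p_i)}{r_i}\le-(1-\theta)\Delta_i+(1+O(\xi))\Bigl(\frac{\theta D}2+B\Bigr)\qquad(i=0,1).
\end{equation}
The right side is at most $O(\xi)$, and plausibility gives $\hat R(p_i)=(1\pm O(\xi))r_i$. Hence $r_0/r_1=1\pm O(\xi)$. Multiply \eqref{eq:oneside} by $r_i$ and add the two cases. The empirical terms cancel, leaving
\begin{equation}\label{eq:above}
\Delta_0+\Delta_1\le(1+O(\xi))(\theta D+2B).
\end{equation}
In particular, $\Delta_0,\Delta_1=O(\xi)$.

\emph{Curvature bounds them from below.} Suppose that the two closed good intervals are disjoint. Then some price $p_0+\tau(p_1-p_0)$, with $\tau\in(0,1)$, is good for neither distribution. Apply \eqref{eq:three} with $\bar t=1+D$ to $F_0$ at $t=p_1/p_0$, and to $F_1$ at $t=p_0/p_1$ with $1-\tau$ in place of $\tau$. By \eqref{eq:psi},
\[
\Delta_0\ge(1-O(\xi))\Bigl(\frac\eps\tau+\frac{\gamma(1-\tau)D^2}2\Bigr),\qquad
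\Delta_1\ge(1-O(\xi))\Bigl(\frac\eps{1-\tau}+\frac{\gamma\tau D^2}2\Bigr).
\]
Add these, use $1/\tau+1/(1-\tau)\ge4$, and compare with \eqref{eq:above}:
\[
4\eps+\gamma D^2/2\le(1+O(\xi))(\theta D+2B).
\]
This implies $D=O(\sqrt{\eps/\gamma})$, so $\theta D=O(\eps)$. Therefore
\[
2B+O(\xi)\eps\ge4\eps+\frac{\gamma D^2}2-\theta D\ge4\eps-\frac{\theta^2}{2\gamma}=\frac{8\eps}3.
\]
But $2B=\frac{8\eps}{3(1+A\xi)}\le\frac{8\eps}3(1-A\xi/2)$, which is a contradiction for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r-sharp}]
We check that the true distribution is plausible. A successful pilot has relative loss at most $\eps/\xi=\gamma\xi^7$, so $|\tilde p/p^*-1|\le\xi$ by Lemma~\ref{lem:curv}. The third condition is Lemma~\ref{lem:line} with anchor $p^*$. For the second, apply that lemma with anchor $\infty$ and parameter $\xi\theta$:
\[
|E(p^*)|\le\xi\theta Q(p^*)+Bq_\lambda/\xi\le2\xi\theta Q(p^*).
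\]
The cap is exceeded with probability at most $e^{-\xi^2n/3}\le e^{-\ell}$, since $n\ge\ell/B=\Omega(\ell\xi^{-8})$. The total failure probability is at most $\delta/4+9e^{-\ell}=\delta$.

By Lemma~\ref{lem:meet}, every left endpoint in Step 3 is at most the right endpoint of the true good interval. The left endpoint of the true good interval is among them. So the output is good.

Since $q_\lambda=\Theta(\gamma)$, we have $\Ss=\Theta(L/(\gamma\eps)^{3/2})$. The pilot therefore uses $O(\xi^{3/2})\Ss$ samples, and the batch uses at most $(1+O(\xi+1/L))\Ss$.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:r-lower}
Let $\gamma=1-\lambda>0$, and suppose that $\omega\triangleq\sqrt{\eps/\gamma}$ is sufficiently small. Consider an $(\eps,\delta)$-PAC algorithm for $\lambda$-regular distributions that uses $S$ samples and $T$ queries.
\begin{enumerate}
\item[(a)] On some $\lambda$-regular distribution, $(\gamma\eps)^{3/2}\,\E[S]+\gamma\eps^2\,\E[T]=\Omega(L)$.
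\item[(b)] If $S$ and $T$ are worst-case budgets, then $S/\Ss+O(\gamma\eps^2T/L)\ge1-O(\omega+L^{-1/2})$.
\end{enumerate}
\end{theorem}

We construct three distributions $F_\sigma$, for $\sigma\in\{-1,0,1\}$. Define $a$ by
\[
\frac a{1+2a}=\sqrt{\frac{2\eps}{3\gamma(1-\eps)}},\qquad\text{so that}\quad a=(1+O(\omega))\sqrt{\frac{2\eps}{3\gamma}}.
\]
The distribution $F_\sigma$ has sale probability $Q_\sigma(p)=\exp(-\int_0^ph_\sigma)$, with hazard rate
\[
h_\sigma(p)\triangleq\frac1{\lambda p+\gamma\nu_\sigma(p)},\qquad
\nu_\sigma(p)\triangleq\begin{cases}1+2a,&p<1-a,\\1+2\sigma a,&1-a\le p<1+a,\\1-2a,&p\ge1+a.\end{cases}
\]

\begin{lemma}[Membership and Separation]
Each $F_\sigma$ is $\lambda$-regular. Every good price for $F_1$ exceeds $1$, and every good price for $F_{-1}$ is below $1$.
\end{lemma}

\begin{proof}
The derivative of $H_\lambda(Q_\sigma)$ is $Q_\sigma^{-\lambda}h_\sigma$. Where $\nu_\sigma$ is constant, we have $h_\sigma'=-\lambda h_\sigma^2$, so this derivative is constant. It jumps up where $\nu_\sigma$ jumps down. This proves convexity.

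The revenue $R_\sigma$ satisfies
\[
(\log R_\sigma)'(p)=\frac{\gamma(\nu_\sigma(p)-p)}{p(\lambda p+\gamma\nu_\sigma(p))}.
\]
For $\sigma=\pm1$, it therefore increases up to $1+\sigma a$ and decreases afterwards. Integrating between $1$ and $1+\sigma a$ gives
\[
\log\frac{R_\sigma(1+\sigma a)}{R_\sigma(1)}\ge\frac{3\gamma a^2}{2(1+2a)^2}=\frac\eps{1-\eps}>\log\frac1{1-\eps}.\qedhere
\]
\end{proof}

\begin{lemma}[Divergence of Samples and Queries]\label{lem:r-chi}
Fix $\sigma=\pm1$, and let $1+z$ be the likelihood ratio of $F_0$ to $F_\sigma$ for one observation. Then $|z|=O(\omega)$. For a sample, $\E_{F_\sigma}[z^2]\le(1+O(\omega))\,2L/\Ss$. For a query at any price, $\E_{F_\sigma}[z^2]=O(\gamma\eps^2)$.
\end{lemma}

\begin{proof}
The hazard rates agree outside $J=[1-a,1+a)$. On $J$, they are $1\pm O(a)$, and $h_0/h_\sigma=1+2\sigma\gamma a(1\pm O(a))$. Hence $Q_0/Q_\sigma=1\pm O(\gamma a^2)$ everywhere, and $Q_0=Q_\sigma$ on $[0,1-a]$.

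Next, $-\log Q_\sigma(1-a)=\int_0^y(\lambda t+\gamma)^{-1}dt$, where $y=(1-a)/(1+2a)$. At $y=1$ this integral equals $-\log q_\lambda$, and its integrand is $O(1)$ near $1$. So $Q_\sigma=(1\pm O(a))q_\lambda$ on $J$, and $J$ has mass $(1\pm O(a))\,2aq_\lambda$.

For a sample, $1+z=h_0Q_0/(h_\sigma Q_\sigma)$. Thus $z=0$ below $J$, $|z|=2\gamma a(1\pm O(a))$ on $J$, and $|z|=O(\gamma a^2)$ above $J$. This gives
\[
\E_{F_\sigma}[z^2]\le(1+O(a))\,8q_\lambda\gamma^2a^3=(1+O(\omega))\,2L/\Ss.
\]
For a query at $p\le1-a$, we have $z=0$. At any larger price, $Q_\sigma\le(1+O(a))q_\lambda\le1/2$. Both outcomes then have $|z|=O(\gamma a^2)$, and
\[
\E_{F_\sigma}[z^2]=\frac{(Q_0-Q_\sigma)^2}{Q_\sigma(1-Q_\sigma)}=O(q_\lambda\gamma^2a^4)=O(\gamma\eps^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r-lower}]
(a) The divergence $\KL(F_0,F_\sigma)$ of an observation is at most $\E_{F_\sigma}[z^2]$. Apply Lemma~\ref{lem:info} with base $F_0$, alternatives $F_{\pm1}$, equal weights, and $P^{(\pm1)}=[0,\infty)$. The two events, that the output is above $1$ and that it is below $1$, are disjoint. Lemma~\ref{lem:r-chi} gives the claim.

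(b) Under $F_0$, the output is at most $1$ with probability at least $1/2$, or it is at least $1$ with probability at least $1/2$. So for some $\sigma=\pm1$, there is an event of probability at least $1/2$ under $F_0$ and at most $\delta$ under $F_\sigma$. Let $Z$ be the likelihood ratio of the whole transcript, and let $\beta=L^{-1/2}\le1$. H\"older's inequality gives
\[
2^{-(1+\beta)}\le\E_{F_\sigma}[Z^{1+\beta}]\,\delta^\beta.
\]
For one observation, $z$ has mean zero and $|z|=O(\omega)$. Taylor's theorem gives
\[
\log\E_{F_\sigma}\bigl[(1+z)^{1+\beta}\bigr]\le(1+O(\omega))\frac{\beta(1+\beta)}2\,\E_{F_\sigma}[z^2].
\]
The process obtained by dividing each factor of $Z^{1+\beta}$ by its conditional mean is a martingale. There are at most $S$ sample factors and $T$ query factors. Lemma~\ref{lem:r-chi} therefore yields
\[
L-\Bigl(1+\frac1\beta\Bigr)\log2\le\frac1\beta\log\E_{F_\sigma}[Z^{1+\beta}]\le(1+\beta)(1+O(\omega))\Bigl(\frac{SL}{\Ss}+O(\gamma\eps^2T)\Bigr).
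\]
Dividing by $L$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-c}]
Combine Theorem~\ref{thm:r-sharp} with Theorem~\ref{thm:r-lower}(b) at $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-r}]
The upper bounds are Theorems~\ref{thm:r-query} and~\ref{thm:r-sample}. Choose a constant $K\ge1$ such that Theorem~\ref{thm:r-lower} applies whenever $1-\lambda\ge K\eps$, and take $\eps_0\le1/K$. If $1-\lambda<K\eps$, apply that theorem to the smaller family with parameter $1-K\eps$. This changes $\gamma$ by a factor of at most $K$. In either case, Theorem~\ref{thm:r-lower}(a) gives the lower bounds in (a) and (b).

For (c), let $c_1$ be a small constant. First suppose that $\eps/\gamma\le c_1\eta^8$, so that $\gamma=1-\lambda$. If $C$ is large, Theorem~\ref{thm:r-sharp} gives $S\le(1-\eta)S^*\le(1-\eta/2)\Ss$. The right side of Theorem~\ref{thm:r-lower}(b) is at least $1-\eta/4$. Hence $T^*(S)=\Omega(\eta L/(\gamma\eps^2))$.

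Otherwise $\eps/\gamma>c_1\eta^8$, and \eqref{eq:simulate} and part (a) give
\[
T^*(S)\ge\eta S^*=\Omega\Bigl(\eta\sqrt{\frac\eps\gamma}\cdot\frac L{\gamma\eps^2}\Bigr)=\Omega\Bigl(\frac{\eta^5L}{\gamma\eps^2}\Bigr).\qedhere
\]
\end{proof}

\appendix

\section{A Line-Crossing Inequality}\label{app:line}

The argument is the standard exponential-martingale method; see \cite{HRMS20}.

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Let $N$ be a Poisson process of rate $n$. For either sign, $\exp(\pm\theta N(t)-nt(e^{\pm\theta}-1))$ is a nonnegative martingale of mean one. By Ville's maximal inequality, it stays below $e^\ell$ for all $t$ with probability at least $1-e^{-\ell}$. For $\theta\le1$, we have $e^{\pm\theta}-1\mp\theta\le\theta^2(1+\theta)/2$. So with probability at least $1-2e^{-\ell}$,
\[
\Bigl|\frac{N(t)}n-t\Bigr|\le\frac{\theta(1+\theta)}2\,t+\frac\ell{n\theta}\qquad\text{for all }t\ge0.
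\]
The boundary is continuous, so the bound also holds for the left limits of $N$.

Generate the batch from uniform variables $U_i$, so that $v_i\ge p$ exactly when $U_i\le Q(p)$. The $U_i$ form a Poisson process of rate $n$ on $[0,1]$, and $n\hat Q(p)$ counts its points in $[0,Q(p)]$. Apply the display to this process as seen from $Q(p_0)$, once to the right and once to the left.
\end{proof}

\section{Noisy Convex Minimization}\label{app:convex}

The quartile search below is due to Agarwal et al.\ \cite{AFHKR11}. Carpentier, Rouyer, Tsybakov, and Akhavan \cite{CRTA26} obtained the rate without logarithmic losses for subgaussian noise. Our observations have a range as large as their variance, so we give a direct proof.

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $t_k=2^k\zeta/10$, and let $K$ be the least index with $t_K\ge4$. The algorithm maintains an interval and works in rounds. In a round, let $x_1<x_2<x_3$ be the quartile points of the interval. For the \emph{levels} $k=K,K-1,\dots,0$, do the following.
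\begin{itemize}
\item Estimate $g(x_1),g(x_2),g(x_3)$ to within $t_k$, each with failure probability $\delta/(75(k+1)2^{k+1})$.
\item Let $i\in\{1,3\}$ have the larger estimate. If this estimate exceeds that of $x_2$ by more than $3t_k$, \emph{cut} off the quarter beyond $x_i$ and start a new round.
\end{itemize}
If a round passes level $0$ without a cut, output $x_2$. Give up rather than run any level $k$ more than $25(k+1)$ times. With this cap, all estimates are accurate with probability at least $1-\delta$, and the cost is
\[
\sum_{k\ge0}O\bigl((k+1)\,V4^{-k}\zeta^{-2}(L+k)\bigr)=O(V\zeta^{-2}L).
\]

Assume that all estimates are accurate, and write $\bar g=g-\inf g$. A cut at level $k$ implies $g(x_i)>g(x_2)+t_k$. By convexity, cuts therefore preserve the infimum. In a given round, let $D=\max\{g(x_1),g(x_3)\}-g(x_2)\ge0$. Extending the two chords through $x_2$ shows that $\bar g(x_2)\le2D$. Passing level $k$ without a cut implies $D\le5t_k$. In particular, any output satisfies $\bar g(x_2)\le10t_0=\zeta$.

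It remains to show that the cap is never exceeded. At a level-$k$ cut, we have $D\le10t_k$, because either level $k+1$ was passed or $k=K$. The new endpoint thus satisfies
\[
t_k<\bar g(x_i)\le3D\le30t_k.
\]
Consider a left cut of an interval $[a',b']$. For any $y\in[x_1,b']$, the point $x_1$ is a convex combination of $a'$ and $y$, with weight at most $3/4$ on $a'$. Taking the infimum over $y$ gives $\bar g(x_1)\le\frac34\bar g(a')$. So each left cut multiplies the value of $\bar g$ at the left endpoint by at most $3/4$. Since $(4/3)^{12}>30$, at most $12$ left cuts occur at each level. The same holds for right cuts.

Every completed round that runs level $k$ ends with the output or with a cut at a level at most $k$. Level $k$ is therefore run at most $24(k+1)+1$ times.
\end{proof}

\begin{thebibliography}{AFHKR11}
\bibitem[AFHKR11]{AFHKR11} A. Agarwal, D. Foster, D. Hsu, S. Kakade, and A. Rakhlin. Stochastic convex optimization with bandit feedback. NIPS, 2011.
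\bibitem[CR14]{CR14} R. Cole and T. Roughgarden. The sample complexity of revenue maximization. STOC, 2014.
\bibitem[CRTA26]{CRTA26} A. Carpentier, C. Rouyer, A. Tsybakov, and A. Akhavan. Sharp optimal algorithm for derivative-free stochastic convex optimization in one dimension. arXiv:2607.12938, 2026.
\bibitem[D94]{D94} D. Donoho. Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 1994.
\bibitem[DLS26]{DLS26} Y. Dai, T. Lin, and A. Slivkins. The power of two choices in dynamic pricing: As good as full feedback, instance-wise. arXiv:2611.10345, 2026.
\bibitem[DRY15]{DRY15} P. Dhangwatnotai, T. Roughgarden, and Q. Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior}, 2015.
\bibitem[EMM06]{EMM06} E. Even-Dar, S. Mannor, and Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{JMLR}, 2006.
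\bibitem[FJ25]{FJ25} Y. Feng and Y. Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. arXiv:2411.03583.
\bibitem[GP24]{GP24} L. Gretta and E. Price. Sharp noisy binary search with monotonic probabilities. ICALP, 2024.
\bibitem[HMR18]{HMR18} Z. Huang, Y. Mansour, and T. Roughgarden. Making the most of your samples. \emph{SIAM Journal on Computing}, 2018.
\bibitem[HRMS20]{HRMS20} S. Howard, A. Ramdas, J. McAuliffe, and J. Sekhon. Time-uniform Chernoff bounds via nonnegative supermartingales. \emph{Probability Surveys}, 2020.
\bibitem[JTWZ26]{JTWZ26} Y. Jin, W. Tang, Y. Wang, and M. Zhang. Query-sample tradeoffs for revenue maximization. arXiv:2611.31982, 2026.
\bibitem[LSTW23]{LSTW23} R. Paes Leme, B. Sivan, Y. Teng, and P. Worah. Pricing query complexity of revenue maximization. SODA, 2023.
\bibitem[M81]{M81} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
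\bibitem[TWZ26]{TWZ26} W. Tang, Y. Wang, and M. Zhang. Pricing query complexity of multiplicative revenue approximation. arXiv:2602.10483, 2026.
\end{thebibliography}

\end{document}
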